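\documentclass[a4paper]{article}
\usepackage[a4paper, left=1.2in, right=1.2in, top=1in, bottom=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}

\title{\bf Perfect routing of quantum states in uniform two and three dimensional
lattices with polylogarithmically many pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Known lattices for perfect routing of quantum states under global control contain
auxiliary qubits and couplings of both signs, and they need a pulse for every link that
the state crosses. We show that all three costs can be avoided. On an ordinary square or
cubic lattice of any size, with equal and permanent XY couplings, an unknown state can be
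sent with unit fidelity between any two sites at distance $D$ in time $3D+o(D)$. The
scheme uses $(\log D)^{O(1)}$ global pulses, one phase gate at the sender and one at the
receiver. We prove that for spatially periodic pulses on the infinite lattice both gates
are necessary, and that the number of pulses must grow at least as $\log D$. If the number
of pulses may depend on the size of the system, a single global field gives perfect
routing in linear time on every finite connected graph, with no local gate.
\end{abstract}

\section{Introduction}

As quantum chips grow, it becomes harder to give every qubit and every coupler its own
control line. One would like to move information across a chip, and between its layers,
with fixed couplings and a few signals shared by all the qubits. Since each pulse is a
source of error, one would also like to use these signals as seldom as possible.\\

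The use of a spin chain as a quantum wire goes back to Bose \cite{bose}. Christandl et al.\
\cite{christandl} obtained perfect state transfer between fixed pairs of sites by
engineering the couplings. Perfect \emph{routing}, in which sender and receiver are chosen
freely, was achieved in regular networks by Pemberton-Ross and Kay \cite{kay}, and then by
Karimipour, Sarmadi Rad and Asoudeh \cite{sarmadi}. The latter scheme, presented in detail
in the review \cite{review}, places a Hadamard switch at each vertex of a stack of
hexagonal layers. It uses $6.5$ qubits per node, couplings of both signs and three control
planes. In both schemes the negative couplings split the Hamiltonian into small blocks. An
excitation leaves its block only when a pulse is applied, so the number of pulses is
necessarily at least proportional to the distance.\\

Several works avoid such designed lattices. On uniform chains, high fidelity is obtained by
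optimal control \cite{murphy} or by leakage elimination \cite{wang}. \'Alvarez et al.\
\cite{alvarez} select one edge of an arbitrary network at a time by global Zeeman
evolutions, a method which becomes exact in the limit of infinitely many pulses. Global
control also gives exact transport in Ising chains \cite{fitz} and in rings \cite{menta},
with a number of steps linear in the distance. Wang, Jiang and Li \cite{li} obtain exact
transfer from phase gates at the sender and the receiver, on graphs whose Laplacian
eigenvalues are integers. This excludes large grids, and their bound on the number of
gates grows at least as the square root of the number of vertices.\\

In this paper all couplings equal $+1$, there are no auxiliary qubits, and any site can be
the sender $s$ or the receiver $r\neq s$. We prove three results, of which (B) is the main
one.

\begin{itemize}
\item[{\bf (A)}] On every finite connected graph one global field suffices. If $s$ and $r$
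are joined by a path of $\ell$ edges, then for any $\eta>0$ a finite number of global
pulses gives perfect transfer in time at most $\pi\ell/2+\eta$.

\item[{\bf (B)}] Let the lattice be any rectangular box in $\mathbb{Z}^d$, with one global
field of spatial period four for each axis, and let $D=\max_a|r_a-s_a|$. Perfect transfer
is possible with $O(\log^c 2D)$ global pulses, one phase gate at $r$ and one at $s$, in
time $3D+O(\sqrt{D}\log^c 2D)$. Here $c$ is an absolute constant, and the implied
constants depend only on $d$.

\item[{\bf (C)}] On $\mathbb{Z}^d$, suppose that perfect transfer is achieved with $n$
phase pulses of spatial period $p$ and $m$ single-site phase gates, placed anywhere. Then
there is a gate at $s$ and a gate at $r$, and $D\le (m+1)\,27^m p^{3dn/2}$.
\end{itemize}

Thus (B) removes the switches and the negative couplings of \cite{kay,sarmadi,review},
keeps the unit fidelity and the linear time, and lowers the number of pulses from linear to
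polylogarithmic. Its two local gates act on qubits which must be accessible in any case,
for writing and reading the state. By (C), neither gate can be dropped, and the number of
pulses is optimal up to the power of the logarithm. To our knowledge, no earlier scheme
routes states perfectly on these lattices in linear time with a sublinear number of
pulses.\\

Section (\ref{prel}) fixes the model. Section (\ref{basic}) explains how two phase gates
make an imperfect transfer perfect. Section (\ref{graphs}) treats arbitrary lattices and
proves (A). Section (\ref{chain}) contains the central construction, a long jump along a
uniform chain with few pulses. Section (\ref{routing}) passes to two and three dimensions
and proves (B) and (C). We close with a discussion.

\section{Preliminaries}\label{prel}

We place a qubit at each vertex of a graph of maximal degree $\Delta$ and take
\be
\hat H=\frac12\sum_{\la u,v\ra}(X_uX_v+Y_uY_v).
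\ee
This Hamiltonian annihilates the vacuum $|0\cdots0\ra$ and conserves the number of
excitations. Let $|v\ra$ be the state in which only site $v$ is excited. On these states
$\hat H$ acts as the adjacency matrix $H$ of the graph, and $\|H\|\le\Delta$.

A \emph{global field} is specified by an integer profile $f(v)$, which is part of the
hardware and does not depend on $s$ or $r$. A \emph{pulse} of area $\theta$ is the operator
$\exp\big(i\theta\sum_v f(v)(1-Z_v)/2\big)$. A \emph{local gate} is a phase gate on one
qubit. In the one-particle sector they act respectively as
\be
e^{i\theta F},\quad F=\sum_v f(v)|v\ra\la v|,\qquad\mbox{and}\qquad
\Phi_v(\varphi)=I+(e^{i\varphi}-1)|v\ra\la v|.
\ee
As in \cite{kay,sarmadi,review}, these operations are instantaneous, and all qubits except
the sender start in $|0\ra$.

A \emph{protocol} is a finite product of pulses and free evolutions $e^{-itH}$ with
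$t\ge0$. It contains no local gates unless we say so. Its \emph{duration} is the sum of the
times $t$. The vacuum never changes, so a protocol $W$ transfers every qubit state
perfectly if
\be\label{pst}
W|s\ra=e^{i\gamma}|r\ra .
\ee
As usual, the known phase $\gamma$ is removed on reading the state.

\subsection{Notations and Conventions}

The symbol $\log$ denotes the logarithm to base $2$, and $\poly(x)$ a quantity bounded by
$Cx^C$ for an absolute constant $C$. We write
\be
H(\theta)=e^{i\theta F}He^{-i\theta F},
\ee
so that $e^{-itH(\theta)}$ is a protocol with two pulses and duration $t$. Errors in a
product of unitaries add at most linearly. We also use Trotter's estimate for Hermitian
operators,
\be\label{trotter}
\Big\|\Big(\prod_j e^{-iA_j/n}\Big)^n-e^{-i\sum_jA_j}\Big\|
\le\frac1n\Big(\sum_j\|A_j\|\Big)^2 .
\ee

To compare different lattices, apply a protocol of duration $T$ (local gates allowed) to
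$|x\ra$ and expand all free evolutions in powers of $H$. The terms of total order $n$ have
norm at most $(\Delta T)^n/n!$ and involve only sites within $n$ edges of $x$. Hence if two
lattices, and the operations on them, agree within distance $R$ of $x$, the two final
states satisfy
\be\label{cone}
\|\psi-\psi'\|\le 2\sum_{n>R}\frac{(\Delta T)^n}{n!}.
\ee

\section{The basic idea: making an imperfect transfer perfect}\label{basic}

Suppose that the lattice is bipartite and that the pulses can produce the operator $\Gamma$
which is $+1$ on one sublattice and $-1$ on the other. Then
\be\label{echo}
\Gamma e^{-itH}\Gamma=e^{itH}.
\ee
The inverse of a protocol $U$ is therefore a protocol of the same duration, with at most
two extra pulses for each free evolution.

Let $\mathcal A=\la r|U|s\ra$ and $\zeta=e^{i\varphi}-1$. We have
\be
U^\dagger\Phi_r(\varphi)U|s\ra=|s\ra+\zeta\mathcal A\,U^\dagger|r\ra .
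\ee
The component of this state along $|s\ra$ is $1+\zeta|\mathcal A|^2$. Applying
$\Phi_s(\varphi)$ and then $U$ gives
\be
U\Phi_s(\varphi)U^\dagger\Phi_r(\varphi)U|s\ra
=(1+\zeta+\zeta^2|\mathcal A|^2)\,U|s\ra+\zeta\mathcal A\,|r\ra .
\ee
The first coefficient equals $e^{i\varphi}\big(1-4|\mathcal A|^2\sin^2\frac\varphi2\big)$.
So whenever $|\mathcal A|\ge\frac12$, the operator
\be\label{three}
W=U\,\Phi_s(\varphi)\,U^\dagger\,\Phi_r(\varphi)\,U,\qquad
\sin\frac\varphi2=\frac1{2|\mathcal A|},
\ee
satisfies (\ref{pst}) exactly. This identity is one round of exact amplitude amplification
\cite{bhmt,hoyer,long}, a technique which also underlies \cite{li}. It leaves us with the
task of reaching the amplitude $\frac12$ cheaply.

\section{Perfect state transfer on arbitrary lattices}\label{graphs}

\subsection{Selecting chains of length 2}\label{select}

For a positive integer $q$, let $H^{(q)}$ be the part of $H$ on those edges $\la u,v\ra$
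for which $q$ divides $f(u)-f(v)$. Summing roots of unity gives
\be\label{average}
H^{(q)}=\frac1q\sum_{j=0}^{q-1}H\Big(\frac{2\pi j}{q}\Big).
\ee
By (\ref{trotter}), $e^{-itH^{(q)}}$ is approximated within $(\Delta t)^2/n$ by a protocol
of duration $t$ with $2qn$ pulses. If no two selected edges meet, $H^{(q)}$ is a sum of
chains of length 2, and on each of them
\be\label{step}
e^{-i\frac\pi2H^{(q)}}|u\ra=-i|v\ra .
\ee
We call this a \emph{single step}. It is the selection mechanism of \cite{alvarez}.

One profile can serve all the edges of a graph. Colour the vertices greedily with
$\chi=\Delta^2+1$ colours so that vertices at distance one or two have different colours.
Assign a separate prime $q_{bb'}>\chi$ to each pair of colours $b<b'$. By the Chinese
remainder theorem there are integers $h(1),\dots,h(\chi)$ such that, for every pair,
\be
h(b')\equiv b,\qquad h(j)\equiv j\ \ \mbox{for } j\ne b' \pmod{q_{bb'}}.
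\ee
Let $f(v)$ be the value of $h$ at the colour of $v$. Then $q_{bb'}$ selects exactly the
edges whose ends have colours $b$ and $b'$. No two of these edges meet, because no vertex
has two neighbours of the same colour. Note that the values of $f$ are bounded in terms of
$\Delta$ alone.

\subsection{Removing the error}

Let the graph be finite, and let $V$ be the product of the $\ell$ ideal single steps along
a path from $s$ to $r$. We now show that $V$ is exactly equal to a protocol.

Let $\mathbb G$ be the connected Lie group whose algebra is generated by the matrices
$iH(\theta)$. Limits and open sets below refer to its topology as a Lie group. Let
$\mathcal R_T\subset\mathbb G$ be the set of finite products of factors $e^{-itH(\theta)}$,
$t\ge0$, of total time at most $T$. Trotter's limit formula holds in every Lie group, so
(\ref{average}) shows that $V$ lies in the closure of $\mathcal R_{\pi\ell/2}$.

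Next fix an integer $q>\max|f(u)-f(v)|$. Neighbours have different values of $f$, so
$H^{(q)}=0$, and
\be
-H(\theta)=\sum_{j=1}^{q-1}H\Big(\theta+\frac{2\pi j}q\Big).
\ee
Hence the inverse of any element of $\mathcal R_\tau$ lies in the closure of
$\mathcal R_{(q-1)\tau}$.

We use Krener's theorem \cite{krener,jurdjevic}: if a family of smooth vector fields and
their iterated brackets span the tangent space at a point, then for every $\tau>0$ the set
reached from that point, by following the fields forward for a total time at most $\tau$,
has nonempty interior. By the definition of $\mathbb G$, it follows that $\mathcal R_\tau$
contains a nonempty open set $\mathcal O$.

Pick $V_0\in\mathcal O$. By the two closure properties above, there are
$W_n\in\mathcal R_{\pi\ell/2+(q-1)\tau}$ which converge to $VV_0^{-1}$. Then $W_n^{-1}V$
converges to $V_0$, and so lies in $\mathcal O$ for some $n$. Therefore
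\be
V=W_n\,(W_n^{-1}V)\in\mathcal R_{\pi\ell/2+q\tau}.
\ee
Taking $\tau=\eta/q$ proves (A).\\

This argument does not bound the number of pulses. On a bipartite graph, such as a stack of
plain hexagonal layers, two local gates give a bound. Add the odd number $\prod q_{bb'}$ to
$f(v)$ where needed, so that $e^{i\pi F}=\Gamma$. Perform each single step with error
$1/(2\ell)$ and apply (\ref{three}). The transfer is perfect, takes time $3\pi\ell/2$ and
uses $O(\ell^2)$ pulses, with a constant that depends only on $\Delta$. On square and cubic
lattices one can do much better, and the reason is already seen in one dimension.

\section{State transfer in uniform chains with few pulses}\label{chain}

From now on we use the profile
\be\label{profile}
f(x)=0,\ 5,\ 2,\ 7\qquad\mbox{for}\qquad x\equiv0,\ 1,\ 2,\ 3\pmod 4 .
\ee
Since $f(x)\equiv x\pmod4$, the pulse of area $\pi/2$ multiplies $|x\ra$ by $i^x$, and the
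pulse of area $\pi$ is $\Gamma=(-1)^x$. The differences along successive edges are
$5,-3,5,-7$. Thus a single step can be made across any edge, with $q=3$, $5$ or $7$.

A jump over $\ell$ sites multiplies the wave of momentum $k$ by $e^{-i\ell k}$, whereas
free evolution gives only phases such as $e^{-2it\cos k}$. Our plan is to approximate
$\ell k$ by a polynomial in a rounded value of $\sin k$. The Chinese remainder theorem
splits the phase of such a polynomial into a few periodic functions, each of which needs
few pulses. We first work on the infinite chain.

\subsection{The chain as a family of two-level systems}

For $-\frac\pi2<k<\frac\pi2$, with the probability measure $d\mu=dk/\pi$, consider the
unitary map
\be
|x\ra\longmapsto e^{-ikx}\begin{pmatrix}1\\0\end{pmatrix}\ \ (x\mbox{ even}),\qquad
|x\ra\longmapsto e^{-ikx}\begin{pmatrix}0\\1\end{pmatrix}\ \ (x\mbox{ odd}).
\ee
Let $\sigma_x,\sigma_y,\sigma_z$ act on the two components, and put
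$R_j(\alpha)=e^{i\alpha\sigma_j}$. Using $H(\frac\pi2)|x\ra=i|x+1\ra-i|x-1\ra$, we find
\be
H=-H(\pi)=2\cos k\;\sigma_x,\qquad
H(\tfrac\pi2)=-H(\tfrac{3\pi}2)=2\sin k\;\sigma_x,\qquad \Gamma=\sigma_z .
\ee
For even $\ell$, the operator $R_z(-\ell k)$ moves the even sites by $\ell$ and the odd
sites by $-\ell$. We will build it from the \emph{moves}
\be\label{moves}
R_x(\tau\cos k),\qquad R_x(\tau\sin k),\qquad R_z(\alpha),
\ee
where $\tau$ and $\alpha$ are real constants.

Each of the first two moves is a protocol with two pulses and duration $|\tau|/2$. For the
third, note that $S=H^{(5)}$ exchanges every even site $x$ with $x+1$, and that
$f(x+1)-f(x)=5$ for these sites. Since $S^2=I$,
\be\label{zmove}
e^{-i\frac\pi2S}\,e^{i\theta F}\,e^{-i\frac{3\pi}2S}\,e^{-i\theta F}
=Se^{i\theta F}Se^{-i\theta F}=R_z(5\theta).
\ee
By section (\ref{select}), $R_z(\alpha)$ is thus realized within operator norm $\delta$ in
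time $2\pi$, with $O(1/\delta)$ pulses.

A \emph{sequence} is a product of moves. Its \emph{length} is the number of moves, and its
\emph{time} is the sum of the numbers $|\tau|/2$. The cost of (\ref{zmove}) will be added
at the end. The inverse of a sequence has the same length and time. We measure errors by
\be
\rho(A,B)=\int\|A(k)-B(k)\|\,d\mu .
\ee
This distance is subadditive under products of unitaries, and for every site $x$
\be\label{state}
\|(A-B)|x\ra\|^2\le\int\|A(k)-B(k)\|^2d\mu\le2\rho(A,B).
\ee
All error parameters below lie in $(0,\frac12)$.

\subsection{Rotation by a periodic function}\label{periodic}

Let $w$ stand for $\cos k$ or $\sin k$, let $M$ and $q$ be positive integers, and let
$g:\mathbb Z\to[-\pi,\pi]$ have period $q$. We show that \emph{for each axis $j$, the
rotation $R_j\big(g(\lfloor Mw\rfloor)\big)$ is approximated within $\delta$ by a sequence
of length $\poly(q/\delta)$ and time $M\,\poly(q/\delta)$.} The length does not depend on
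$M$. The method is the Fourier synthesis of composite pulses \cite{pryor}, a relative of
quantum signal processing \cite{low}.

The function $G(y)=g(\lfloor y\rfloor)$ has period $q$, with at most $q$ jumps per period,
each of size at most $2\pi$. Its Fourier coefficients therefore obey
$|c_n|\le\min(\pi,q/|n|)$. Let $G_N$ be its Fourier sum up to order
$N=\lceil q^3/\delta^4\rceil$. By Parseval's identity, the integral of $|G-G_N|^2$ over a
period, and hence over any unit interval, is at most $2q^3/N$. Thus
\be\label{parseval}
\int_{-1}^1|G(Mw)-G_N(Mw)|^2\,dw\le4\delta^4 .
\ee
The same bound holds for the even parts $G^e,G^e_N$ and for the odd parts $G^o,G^o_N$.

The momenta with $|dw/dk|<\delta$ have measure $\frac2\pi\arcsin\delta\le\delta$. On the
remaining momenta the map $k\mapsto w$ is at most two to one, so $w$ has density at most
$1/\delta$. From (\ref{parseval}), the Cauchy--Schwarz inequality and
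$\|R_j(\alpha)-R_j(\beta)\|\le\min(2,|\alpha-\beta|)$, we obtain
\be
\rho\big(R_j(G^e(Mw)),\,R_j(G^e_N(Mw))\big)
\le2\delta+\frac{2\sqrt2\,\delta^2}{\delta}\le5\delta,
\ee
and likewise for the odd parts.

Now put $\beta_n=2\pi nMw/q$ and
\be
B_n^\pm=R_x(\pm\tfrac12\beta_n)\,\sigma_z\,R_x(\mp\tfrac12\beta_n)
=\cos\beta_n\,\sigma_z\pm\sin\beta_n\,\sigma_y .
\ee
For constant $\alpha$, the operator $e^{i\alpha B_n^\pm}$ is a sequence of three moves and
time $\pi nM/q$. Both $G_N^e(Mw)\sigma_z$ and $G_N^o(Mw)\sigma_y$ are real combinations of
the $B_n^\pm$, $0\le n\le N$, with coefficients of modulus at most $\pi$. Using
(\ref{trotter}) with $O(N^2/\delta)$ repetitions, we obtain
\be\label{evenodd}
R_z\big(G^e(Mw)\big)\qquad\mbox{and}\qquad R_y\big(G^o(Mw)\big)
\ee
within $6\delta$, at the stated cost.

It remains to change the axes. Take $w=\cos k$, $M=1$, $q=2$ and $g(0)=-g(1)=\pi/4$. Then
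$G$ is odd and $G(\cos k)=\pi/4$ almost everywhere, so (\ref{evenodd}) supplies the
constant rotation $R_y(\pi/4)$. Together with the move $R_z(\pi/4)$, it generates by
conjugation all rotations of a cube. A bounded number of these operators therefore turns
any Pauli matrix into any other, with either sign. We turn both rotations in
(\ref{evenodd}) to the axis $j$ and multiply them. The total error is $O(\delta)$, and
rescaling $\delta$ gives the claim.

\subsection{Rotation by a polynomial}\label{polynomial}

Let $M\ge2$ be an integer and put
\be\label{round}
m=\lfloor M\sin k\rfloor,\qquad u=m/M .
\ee
We show that \emph{for every real polynomial $P$ of degree at most $N$, where $N\ge1$, the
rotation $R_j(P(u))$ is approximated within $\delta$ by a sequence of length
$\poly(\delta^{-1}N\log M)$ and time $M\,\poly(\delta^{-1}N\log M)$.} These bounds do not
depend on the size of the coefficients of $P$.

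Let $Q=q_1q_2\cdots q_K$ be the product of the first $K$ primes, where
\be
K=\big\lceil\log\big(4\pi(N+1)M^N/\delta\big)\big\rceil .
\ee
Regard $P(m/M)/2\pi$ as a polynomial in $m$, and round its coefficients to multiples of
$1/Q$. Since $|m|\le M$ and $Q\ge2^K$, we get a polynomial $A$ with integer coefficients
such that
\be
\Big|P(u)-\frac{2\pi A(m)}Q\Big|\le\frac{2\pi(N+1)M^N}{Q}\le\frac\delta2 .
\ee
The numbers $Q/q_i$ have no common factor, so $1/Q=\sum_i a_i/q_i$ for some integers $a_i$.
Let $g_i(m)$ be the number in $(-\pi,\pi]$ which is congruent to $2\pi a_iA(m)/q_i$ modulo
$2\pi$. Then
\be\label{crt}
R_j\Big(\frac{2\pi A(m)}Q\Big)=\prod_{i=1}^KR_j\big(g_i(m)\big).
\ee
Because $A$ has integer coefficients, $g_i$ has period $q_i$. We realize each factor by
section (\ref{periodic}), with error $\delta/(2K)$. Chebyshev's bound $q_K=O(K\log K)$ then
gives the claim.

\subsection{A long jump}\label{jump}

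To approximate $\ell k$ by a function of $u$ alone we would need $M>\ell$, and our bound on
the time would no longer be linear. We therefore take $M$ of order $\sqrt\ell$ and let free
evolution supply the first-order correction.

Let $\ell\ge2$ be even, and let $M=2^n$ be the smallest power of two with
$M\ge4\sqrt\ell/\eps^2$. With $u$ as in (\ref{round}), put $\kappa=\arcsin u$. Call $k$
\emph{good} if $\cos k\ge\eps$. The other momenta have measure at most $\eps$. For good
$k$,
\be\label{good}
u^2\le\sin^2k+\frac2M\le1-\frac{\eps^2}2,\qquad
|k-\kappa|\le\frac{2}{\eps M}\le\frac{\eps}{2\sqrt\ell},
\ee
where the second bound follows from the mean value theorem for the arcsine. We start from
the identity
\be\label{identity}
\sin(k-\kappa)=\cos k\,(\sin k-u)-\sin k\,(\cos k-\cos\kappa)
\ee
and make two replacements.

First, the Taylor coefficients of $\arcsin u$ and of $\sqrt{1-u^2}$ are at most $1$ in
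modulus, and $|u|\le1-\eps^2/4$ for good $k$. Let $P_1$ and $P_2$ be their Taylor
polynomials of degree $N=\lceil4\eps^{-2}\ln(4\ell/\eps^3)\rceil$. For good $k$ they differ
from $\kappa$ and $\cos\kappa$ by at most $4\eps^{-2}e^{-N\eps^2/4}\le\eps/\ell$.

Second, for $-1\le w<1$ let $e_j(w)$ be $+1$ or $-1$ according as the $j$-th binary digit
of $(1+w)/2$ is $1$ or $0$. This digit is the parity of
$\lfloor2^{j-1}w\rfloor+2^{j-1}$, so $e_j(w)$ is a function of period two of
$\lfloor2^{j-1}w\rfloor$. Moreover $w=\sum_{j\ge1}2^{-j}e_j(w)$, and therefore
\be
[w]:=\sum_{j=1}^n2^{-j}e_j(w)\qquad\mbox{satisfies}\qquad\big|w-[w]\big|\le\frac1M .
\ee

We now define, for $k\neq0$,
\be\label{theta}
\Theta=\ell P_1(u)+\ell\,[\cos k]\,(\sin k-u)-\ell\,[\sin k]\,\big(\cos k-P_2(u)\big).
\ee
By (\ref{good}) and (\ref{identity}), for good $k$,
\be
|\Theta-\ell k|\le\frac{\ell\,|k-\kappa|^3}6+\frac{2\ell\,|k-\kappa|}M+2\eps\le3\eps .
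\ee
Hence $\rho\big(R_x(\Theta),R_x(\ell k)\big)\le5\eps$.

To realize $R_x(\Theta)$, put $C_j(w)=R_z\big(\frac\pi4(1-e_j(w))\big)$. This operator is
$I$ or $i\sigma_z$, so conjugation by it multiplies the angle of an $x$ rotation by
$e_j(w)$. With $\ell_j=2^{-j}\ell$ we have
\begin{align}
R_x(\Theta)=R_x\big(\ell P_1(u)\big)
&\prod_{j=1}^nC_j(\cos k)\,R_x(\ell_j\sin k)\,R_x(-\ell_ju)\,C_j(\cos k)^\dagger
\nonumber\\
\times&\prod_{j=1}^nC_j(\sin k)\,R_x(-\ell_j\cos k)\,R_x\big(\ell_jP_2(u)\big)\,
C_j(\sin k)^\dagger .
\end{align}
The factors $R_x(\ell_j\sin k)$ and $R_x(-\ell_j\cos k)$ are single moves, of total time
$\sum_j\ell_j<\ell$. Each of the other $6n+1$ factors is covered by section
(\ref{periodic}) or (\ref{polynomial}), and we realize it with error $\eps/n$. Finally we
turn $\sigma_x$ into $\pm\sigma_z$, as in section (\ref{periodic}).

Write $L=\eps^{-1}\log\ell$. Both $n$ and $N$ are $\poly(L)$. We have thus approximated
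$R_z(\pm\ell k)$ within $O(\eps)$ by a sequence of length $\poly(L)$ and time
$\ell+\sqrt\ell\,\poly(L)$. By (\ref{state}), its error on any state $|x\ra$ is
$O(\sqrt\eps)$. We now replace every move $R_z(\alpha)$ by a protocol for (\ref{zmove}),
with error $\eps$ divided by the length of the sequence. This adds $\poly(L)$ to the
duration and to the number of pulses.

Replacing $\eps$ by a small multiple of $\eps^2$, we conclude that there is an absolute
constant $c_0\ge1$ with the following property. \emph{For every site $x$ of the infinite
chain, every even $\ell\ge2$ and either sign, there is a protocol $U$ with}
\be\label{long}
\big\|U|x\ra-|x\pm\ell\ra\big\|\le\eps,\qquad
\mbox{pulses}\le\Big(\frac{\log\ell}\eps\Big)^{c_0},\qquad
\mbox{duration}\le\ell+\sqrt\ell\,\Big(\frac{\log\ell}\eps\Big)^{c_0}.
\ee

\subsection{Chains of arbitrary length}\label{finite}

Let the chain be any interval of $\mathbb Z$ which contains $s$ and $r$, and let
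$0<r-s\le D$. The opposite direction is treated in the same way. The sender or the receiver
may sit at an end of the chain, so we use jumps which are short near $s$ and $r$ and long
in between. Put
\be
\lambda=\log2D,\qquad\eps'=\frac{\eps}{280\lambda},\qquad
\ell_{\min}=\Big(\frac\lambda{\eps'}\Big)^{2c_0}.
\ee
At the position $x$, let $b=\min(x-s,r-x)$ and $\ell=2\lfloor b/48\rfloor$. Starting from
$x=s$, we repeat the following rule until $x=r$.

\begin{itemize}
\item If $\ell\ge\ell_{\min}$, advance by the jump (\ref{long}) of length $\ell$ and error
$\eps'$.
\item Otherwise advance by a single step (\ref{step}).
\end{itemize}

Each jump has duration at most $2\ell$, by the choice of $\ell_{\min}$. All sites within
distance $24\ell\le b$ of its starting point belong to the chain. For $n>24\ell$ we have
$(4\ell)^n/n!\le(4e\ell/n)^n\le2^{-n}$. By (\ref{cone}), the ends of the chain therefore
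add an error of at most $2^{1-24\ell}\le1/\ell\le\eps'$.

Each jump also has $\ell\ge b/48$. If it starts in the first half of the journey, it
multiplies $x-s$ by at least $49/48$. Otherwise it multiplies $r-x$ by at most $47/48$. So
there are at most $70\lambda$ jumps, and their total error is at most
$140\lambda\eps'=\eps/2$.

Single steps occur only where $b<24\ell_{\min}+48$, so there are $O(\ell_{\min})$ of them.
With $O(\ell_{\min}/\eps)$ pulses for each, their total error is also at most $\eps/2$.
Since the lengths of the jumps add up to at most $D$, we have obtained a protocol $U$ with
\be\label{onedim}
\big\|U|s\ra-e^{i\gamma}|r\ra\big\|\le\eps,\qquad
\mbox{pulses}\le\poly(\lambda/\eps),\qquad
\mbox{duration}\le D+\sqrt D\,\poly(\lambda/\eps).
\ee
This protocol does not depend on where the chain ends.

\section{Perfect routing in two and three dimensional lattices}\label{routing}

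\textbf{The scheme} Let the lattice be a box $\Lambda_1\times\cdots\times\Lambda_d$, where
each $\Lambda_a$ is an interval of $\mathbb Z$. For $d=2$ this is a single square layer,
and for $d=3$ it is a stack of any number of layers. The field for axis $a$ has the profile
$f(x_a)$ of (\ref{profile}). In three dimensions there are thus three control signals, as
many as there are control planes in \cite{sarmadi,review}.

The one-particle space of the box is the tensor product of those of the $d$ chains, and
\be
e^{-itH}=e^{-itH_1}\otimes\cdots\otimes e^{-itH_d}.
\ee
A pulse of the field $a$ acts only on the $a$-th factor. Protocols of equal duration for
the $d$ chains can therefore run at the same time.

For each axis, let $U_a$ be the protocol (\ref{onedim}) from $s_a$ to $r_a$ with
$\eps=1/(3d)$, or the identity if $s_a=r_a$. We equalize the durations by appending
$\Gamma e^{-itH_a}\Gamma e^{-itH_a}=I$ to the shorter ones. Then
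$U=U_1\otimes\cdots\otimes U_d$ is a protocol on the box, and
\be
|\mathcal A|=\prod_{a=1}^d\big|\la r_a|U_a|s_a\ra\big|
\ge\Big(1-\frac1{3d}\Big)^d\ge\frac23 .
\ee
The product of the $d$ pulses of area $\pi$ is the sublattice sign of the box, so section
(\ref{basic}) applies. The complete scheme is as follows.

\begin{itemize}
\item Run $U$, and apply the phase $\varphi=2\arcsin\frac1{2|\mathcal A|}$ at the receiver.
\item Run $U^\dagger$, and apply the same phase at the sender.
\item Run $U$ again.
\end{itemize}

By (\ref{three}), the state is now at the receiver with unit fidelity. By (\ref{onedim}),
the number of pulses is $O(\log^c2D)$ and the duration is at most
$3D+O(\sqrt D\log^c2D)$, for an absolute constant $c$. This proves (B). No measurement is
made. The size of the box enters only through the angle $\varphi$, which is computed in
advance from $d$ one dimensional amplitudes.\\

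\textbf{Both local gates are necessary} We now work on $\mathbb Z^d$ and allow as a pulse
\emph{any} diagonal unitary with period $p$ along every axis. We use the ordinary Fourier
transform $|x\ra\mapsto e^{-ik\cdot x}$ and write $z_a=e^{ik_a}$. For
$\alpha\in\mathbb C^d$ define
\be
E_\alpha(k)=\exp\sum_{a=1}^d\big(\alpha_az_a-\bar\alpha_az_a^{-1}\big).
\ee
Free evolution is multiplication by $E_\alpha$ with all $\alpha_a=-it$. A pulse has the
form $\sum_jc_je^{2\pi ij\cdot x/p}$, where $j\in\mathbb Z_p^d$ and $\sum_j|c_j|^2=1$, so
that $\sum_j|c_j|\le p^{d/2}$. Each of its terms shifts $k$, which only changes the phases
of the $\alpha_a$ and multiplies $e^{-ik\cdot v}$ by a constant phase. Hence for a protocol
$V$ with at most $n$ pulses and no local gates,
\be\label{expand}
V|v\ra\longmapsto e^{-ik\cdot v}\sum_\nu C_\nu E_{\alpha_\nu}(k),\qquad
\sum_\nu|C_\nu|\le p^{dn/2},\qquad\Big|\sum_\nu C_\nu\Big|=1 .
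\ee
The last equality holds because the $C_\nu$ do not depend on the evolution times. When all
times are set to zero, every $E_{\alpha_\nu}$ becomes $1$ and $V$ becomes a diagonal
unitary.

We claim that distinct functions $E_\alpha$ are linearly independent over the Laurent
polynomials in $z_1,\dots,z_d$. Suppose not, and take a relation
$\sum_\nu P_\nu E_{\alpha_\nu}=0$ with distinct $\alpha_\nu$, nonzero $P_\nu$ and as few
terms as possible. It has at least two terms. Choose an axis $a$ with
$\beta=(\alpha_2-\alpha_1)_a\neq0$. Applying $\partial=-i\,\partial/\partial k_a$ gives a
second relation, with coefficients
\be
\tilde P_\nu=\partial P_\nu
+\big((\alpha_\nu)_az_a+(\bar\alpha_\nu)_az_a^{-1}\big)P_\nu .
\ee
Eliminating the first term between the two relations gives a shorter one, whose
coefficients must all vanish. In particular
\be
0=P_1\tilde P_2-\tilde P_1P_2
=P_1\,\partial P_2-P_2\,\partial P_1+(\beta z_a+\bar\beta z_a^{-1})P_1P_2 .
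\ee
The operator $\partial$ does not raise the degree in $z_a$. The highest power of $z_a$ in
$\beta z_aP_1P_2$ therefore cannot cancel, and the claim follows.

Consequently
\be
\mathcal L:\ \sum_\nu P_\nu E_{\alpha_\nu}\longmapsto\sum_\nu P_\nu
\ee
is a well defined linear map. It fixes every state $|v\ra$, and by (\ref{expand}) it sends
$V|v\ra$ to $|v\ra$ times a phase.

Now let $W$ satisfy (\ref{pst}) and contain local gates at the sites $v_1,\dots,v_m$. The
$j$-th gate adds a multiple of $|v_j\ra$ to the current state. Hence
\be
e^{i\gamma}|r\ra=W|s\ra=V_0|s\ra+\sum_{j=1}^mb_jV_j|v_j\ra,
\ee
where the $b_j$ are numbers and the $V_j$ are protocols without local gates. Applying
$\mathcal L$ gives
\be
e^{i\gamma}|r\ra-e^{i\gamma'}|s\ra=\sum_{j=1}^mb_j'|v_j\ra .
\ee
Since $r\ne s$, both $r$ and $s$ must be among the sites $v_j$.\\

\textbf{The least number of pulses} The Fourier coefficient of $E_\alpha$ at
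$y\in\mathbb Z^d$ has modulus $\prod_a|J_{|y_a|}(2|\alpha_a|)|$, where $J_\nu$ is the
Bessel function. Each factor is at most $1$. Landau \cite{landau} proved that
$|J_\nu(x)|\le0.675\,\nu^{-1/3}$ for all $\nu>0$ and $x\ge0$. So (\ref{expand}) gives, for
$v'\neq v$,
\be\label{bessel}
|\la v'|V|v\ra|\le p^{dn/2}\Big(\max_a|v'_a-v_a|\Big)^{-1/3}.
\ee
In $\la r|W|s\ra$, write each local gate as $I+\zeta|v\ra\la v|$ with $|\zeta|\le2$ and
expand the product. The moduli of the coefficients add up to at most $3^m$. Each term is a
product of at most $m+1$ amplitudes of protocols without local gates, along a list of sites
leading from $s$ to $r$. One of these amplitudes spans a distance of at least $D/(m+1)$,
and the others are at most $1$ in modulus. By (\ref{bessel}),
\be
1\le3^mp^{dn/2}\Big(\frac{m+1}D\Big)^{1/3}.
\ee
This completes the proof of (C). For $m=2$ and $p=4$, as in our scheme, it gives
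$n\ge(\log D-12)/(3d)$.

The conclusions of (C) also hold in all sufficiently large boxes around $s$ and $r$, once
$p$, $n$, $m$ and a bound on the duration are fixed. Otherwise there would be perfect
protocols violating them on a sequence of boxes which exhausts $\mathbb Z^d$. Along a
subsequence, the order of the operations is fixed, all times and phases converge, and each
gate either stays at one site or recedes to infinity. By (\ref{cone}), the limit, with the
receding gates deleted, would be a perfect protocol on $\mathbb Z^d$ which violates (C). In
particular, for periodic profiles on boxes, the number of pulses in (A) must depend on the
size of the box.\\

\textbf{Robustness} Suppose that every pulse area, gate angle and waiting time in (B) is
wrong by at most $\delta$. Since $\|F\|\le7$ and $\|H\|\le2d$, each operation changes by
$O(\delta)$, however long the waiting time is. The final state then changes by
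$O(\delta\log^c2D)$. The control precision needed for a given fidelity thus grows only
polylogarithmically with the distance. We have no comparable protection against static
errors of size $\delta$ in the couplings, for which the same reasoning gives only
$O(\delta D)$.

\section{Discussion}

We have shown that perfect routing needs neither switches nor negative couplings. On square
and cubic lattices it can be done in linear time with polylogarithmically many global
pulses and two local phase gates, and two is the least possible number of such gates. The
saving in pulses comes from allowing the excitation to spread during the transfer, instead
of confining it to one small block after another.\\

The gain in the number of pulses is asymptotic. We have not optimized the exponent $c$, and
the value which our proof gives is large, so we claim no advantage at the distances of
present chips. The constants in the transfer time are also not the best known. With
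couplings of unit modulus, the Hadamard switch crosses a link in time $\pi/(2\sqrt2)$,
against $\pi/2$ per edge in (A) and $3$ per unit of $D$ in (B). We have assumed
instantaneous pulses and have routed one qubit at a time. It remains open whether
$O(\log D)$ pulses suffice, and whether a polylogarithmic number can be reached on
lattices, such as the hexagonal one, which are not products of chains.

\end{document}
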